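\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\title{Tails of the Jacobi triple product over finite products:\\
Zhou's positivity conjecture and the sharp form of Merca's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merca conjectured that a tail of the Jacobi triple product series has nonnegative coefficients after division by two of the three infinite products. This was proved in 2026, in two variables, by Ding and Sun and by Zhou. We show that four factors of these products suffice for every tail except the first, that five suffice for the first, and that both numbers are optimal. We prove Zhou's positivity conjecture for every finite $d\ge2$; it was known for $d=\infty$. We also determine all truncations of the three products for which nonnegativity holds.
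\end{abstract}

\section{Introduction}

Write $(x;q)_n=\prod_{0\le i<n}(1-xq^i)$, $T_j=j(j+1)/2$, and
\[
\Theta_k=\sum_{j\ge k}(-1)^{j-k}q^{T_j}\,(z^{-j}+z^{-j+1}+\dots+z^{j}).
\]
This series is invariant under $z\mapsto1/z$. Jacobi's triple product identity says that $\Theta_0=(q,zq,q/z;q)_\infty$, and
\[
(1-z)\Theta_k=\sum_{j\ge k}(-1)^{j-k}q^{T_j}z^{-j}(1-z^{2j+1})
\]
is the $k$th tail of the series for $(z,q/z,q;q)_\infty$. We write $F\succeq G$ if $F-G$ has nonnegative coefficients. From now on $k\ge1$. Put
\[
\cR_k=\{(N,m)\in\mathbb Z^2:\ N\ge T_k,\ |m|\le N-T_{k-1}\}.
\]
If $\Theta_k$ is divided by factors of $(q,zq,q/z;q)_\infty$, every monomial $q^Nz^m$ of the quotient has $(N,m)\in\cR_k$.

\subsection*{Previous results}

Let $1\le S<R$ and substitute $(q,z)\mapsto(q^R,q^S)$. Andrews and Merca \cite{AM} and Guo and Zeng \cite{GZ} conjectured, for $S<R/2$, that $\Theta_k/(q,zq,q/z;q)_\infty$ then has nonnegative coefficients. Mao \cite{Mao} and Yee \cite{Yee} proved this. Merca \cite{Mer} conjectured that the factor $(q;q)_\infty$ can be omitted. The progress on his conjecture has been as follows.

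\begin{itemize}
\item Ballantine and Feigon \cite{BF} proved it for $k\le3$.
\item Ding and Sun \cite[Theorem 1.7]{DS1} proved it for $R=3S$. They did so by showing \cite[Theorem 5.1]{DS1} that
\begin{equation}\label{one}
\frac{\sum_{j\ge k}(-1)^{j-k}q^{RT_j-Sj}(1-q^{(2j+1)S})}
{(1-q^S)(1-q^{R-S})(1-q^{R+S})(1-q^{2R-S})}
\end{equation}
has nonnegative coefficients for $(R,S)=(3,1)$. In \cite{DS2} they obtained nonnegativity with three or four factors when $k$ is large in terms of $R$ and $S$. Other one-variable results with few factors are due to Yao \cite{Yao}, Zhou \cite{Z1} and Liu \cite{Liu}.
\item In June 2026 Ding and Sun \cite{DS3} proved $\Theta_k/(zq,q/z;q)_\infty\succeq0$, which gives Merca's conjecture in full.
\item Zhou had conjectured more in \cite[\S4]{Z1}. The positivity part of his conjecture, restated as \cite[Conjecture 1.3]{Z2}, says that for every $d\ge2$ the coefficients of $\Theta_k/(zq,q/z;q)_d$ are positive on all of $\cR_k$. In July 2026 he proved the limiting case $d=\infty$ \cite{Z2}.
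\end{itemize}

To my knowledge \cite{DS3} and \cite{Z2} are the strongest known results valid for all parameters. Both have infinite products in the denominator.

\subsection*{New results}

The two-variable form of \eqref{one} is
\[
F_k=\frac{\Theta_k}{(1-zq)(1-q/z)(1-q^2/z)}=\sum_{N,m}f_k(N,m)\,q^Nz^m .
\]
Let $\cE$ be the set of the following pairs, where $t$ is a positive integer:
\[
\begin{array}{llll}
(2t^2-3,\,0), & t\equiv\pm2\pmod 6;\qquad & (2t^2-2,\,0), & t\equiv3\pmod 6;\\
(2t^2-4,\,1), & t\equiv0\pmod 3; & (2t^2-3,\,2), & t\equiv0\pmod 6.
\end{array}
\]
Thus $\cE=\{(5,0),(14,1),(16,0),(29,0),(68,1),(69,2),\dots\}$.

\begin{thm}\label{A}
If $k\ge2$, then $f_k(N,m)\ge1$ for all $(N,m)\in\cR_k$. For $k=1$ we have $f_1(N,m)=-1$ on $\cE$ and $f_1(N,m)\ge0$ elsewhere.
\end{thm}

The first consequence extends \cite[Theorems 1.7 and 5.1]{DS1} from $R=3S$ to the exact range in which \eqref{one} is nonnegative.

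\begin{thm}\label{B}
Let $1\le S<R$. The series \eqref{one} has nonnegative coefficients if and only if $k\ge2$ or $R-S\le5\gcd(R,S)$.
\end{thm}

\begin{thm}[Zhou's positivity conjecture]\label{C}
For all $k\ge1$, $d\ge2$ and $(N,m)\in\cR_k$, the coefficient of $q^Nz^m$ in $\Theta_k/(zq,q/z;q)_d$ is positive.
\end{thm}

The last two theorems show that these results cannot be improved by using shorter products or fewer factors.

\begin{thm}\label{D}
Let $a,b,c\in\{0,1,2,\dots,\infty\}$. Then
\[
\frac{\Theta_k}{(zq;q)_a\,(q/z;q)_b\,(q;q)_c}\succeq0
\]
if and only if $a,b\ge1$ and at least one of the following holds:
\[
\text{\rm(i) } c\ge1;\qquad \text{\rm(ii) } k\ge2\text{ and }ab\ge2;\qquad \text{\rm(iii) } ab\ge4 .
\]
\end{thm}

\begin{thm}\label{E}
Among all subproducts $D$ of $(z,q/z;q)_\infty$ with $(1-z)\Theta_k/D\succeq0$, the least number of factors is four if $k\ge2$ and five if $k=1$.
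\end{thm}

The idea of keeping a few factors and using quasi-polynomial formulas comes from the one-variable papers \cite{Yao,Z1,DS1}. What makes it work in two variables is that, for $m\ge0$, the coefficient $f_k(N,m)$ is a main term plus at most three coefficients of Gaussian polynomials. We estimate this correction, and evaluate it exactly where it is largest. A reflection inequality handles $m<0$. No step relies on machine computation.

\section{A coefficient formula and a reflection inequality}

We use the Gaussian polynomial $\qb{r+b}{b}$, which generates partitions with at most $b$ parts, each at most $r$. It is $0$ for $r<0$.

\begin{lem}\label{formula}
Let $b\ge1$ and $m\ge0$. The coefficient of $q^{\beta+m}z^m$ in $\Theta_k/\big((1-zq)(q/z;q)_b\big)$ equals the coefficient of $q^\beta$ in
\[
\frac{q^{T_{k-1}}-q^{T_k}}{(q;q)_{b+1}}+\sum_{n\ge k-1}(-1)^{n-k}q^{T_n}\qb{n-m+b+1}{b+1}.
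\]
\end{lem}

\begin{proof}
Put $X=zq$, so that $q^{\beta+m}z^m=q^\beta X^m$. The series $K=\Theta_k/(q/z;q)_b$ lies in $\mathbb Z[X,X^{-1}][[q]]$. Multiplying its numerator and denominator by $1-1/z=1-q/X$ gives
\[
K=\frac{1}{(q/X;q)_{b+1}}\sum_{j\ge k}(-1)^{j-k}\big(q^{T_{j-1}}X^j-q^{T_{j+1}}X^{-j-1}\big).
\]
We want
\[
[X^m]\frac{K}{1-X}=\sum_{i\le m}[X^i]K=K|_{X=1}-\sum_{i>m}[X^i]K .
\]
At $X=1$ the sum over $j$ telescopes to $q^{T_{k-1}}-q^{T_k}$. By the $q$-binomial theorem, $1/(q/X;q)_{b+1}=\sum_{r\ge0}q^r\qb{r+b}{b}X^{-r}$. Only the terms with $X^j$ contribute to exponents $i>m$, so
\[
\sum_{i>m}[X^i]K=\sum_{j\ge k}(-1)^{j-k}q^{T_{j-1}}\sum_{r=0}^{j-1-m}q^r\qb{r+b}{b}
=\sum_{j\ge k}(-1)^{j-k}q^{T_{j-1}}\qb{j-m+b}{b+1}.
\]
Now set $n=j-1$.
\end{proof}

\begin{lem}\label{reflect}
Let $m\ge1$ and $(N,-m)\in\cR_k$. Then $f_k(N,-m)\ge f_k(N-m,m)$. The inequality is strict if $k\ge2$, or $m\ge2$, or $N-m$ is even.
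\end{lem}

\begin{proof}
Put $u=z$ and $v=q/z$, so that $q^Nz^m=u^{N+m}v^N$. In $\mathbb Z[[u,v]]$ we have
\begin{equation}\label{uv}
F_k=\frac{u^{T_{k-1}}v^{T_k}+\sum_{j>k}(-1)^{j-k}\big(u^{T_{j-1}}v^{T_j}+u^{T_j}v^{T_{j-1}}\big)}{(1-u)(1-v)(1-u^2v)(1-uv^2)} .
\end{equation}
Everything here is symmetric in $u,v$ except the first monomial. Let $A=N-m-T_{k-1}\ge0$ and $B=A+m\ge k$. Then $f_k(N,-m)-f_k(N-m,m)$ is the coefficient of $u^Av^B$ in
\[
\frac{v^k-u^k}{(1-u)(1-v)(1-u^2v)(1-uv^2)}
=\sum_{0\le a<k\le b}\frac{u^av^b-u^bv^a}{(1-u^2v)(1-uv^2)} .
\]
Fix $(a,b)$. Each of the two monomials in the summand contributes at most once to $u^Av^B$. Suppose the negative one does, say $(A,B)=(b,a)+i'(2,1)+l'(1,2)$ with $i',l'\ge0$. Then
\begin{equation}\label{rep}
(A,B)=(a,b)+i(2,1)+l(1,2)
\end{equation}
with $i=i'+b-a\ge0$ and $l=l'-(b-a)=i'+m\ge m$. So each summand contributes $0$ or $1$, which proves the inequality. Moreover, a summand contributes $1$ if \eqref{rep} holds with $i\ge0$ and $0\le l<m$.

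It remains to find such a representation in the stated cases. If $A<k$, take $(a,b)=(A,B)$. If $A\ge k\ge2$, take $l=0$ and $a\in\{k-2,k-1\}$ with $a\equiv A\pmod2$. Then $i=(A-a)/2\ge1$ and $b=a+i+m\ge k$. If $k=1$, take $a=0$ and write $A=2i+l$ with $l\in\{0,1\}$. The hypothesis gives $l<m$, so $b=i+m-l\ge1$.
\end{proof}

\section{The three-term correction}

Let $P(x)$ be the number of partitions of $x$ with at most three parts. Put
\[
g(r,x)=[q^x]\qb{r+3}{3},\qquad W(x)=[q^x]\frac1{(1-q)^2(1-q^2)} .
\]
All three functions vanish for $x<0$. Let $\delta_r(x)$ be $1$ if $r\mid x$ and $0$ otherwise. We use the following classical facts.

\begin{itemize}
\item[(G1)] $0\le g(r,x)\le g(r+1,x)\le P(x)$, and $g(r,x)=P(x)$ if $x\le r$.
\item[(G2)] $g(r,x)=g(r,3r-x)$, and $g(r,x)\le g(r,x')$ if $x\le x'\le3r-x$.
\item[(G3)] $g(r,x)=P(x)-W(x-r-1)$ if $r\ge-1$ and $x\le2r+2$.
\item[(G4)] $12P(x)=(x+3)^2-4+4\delta_3(x)+3\delta_2(x)$ for $x\ge-5$, and\\
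$12W(x)=3(x+2)^2-3+3\delta_2(x)$ for $x\ge-3$.
\end{itemize}

Fact (G1) follows from the definitions. Fact (G2) is the symmetry and unimodality of the Gaussian polynomials \cite{Syl}; see also \cite[Chapter 3]{And}. Fact (G3) follows by expanding the numerator of $(q^{r+1};q)_3/(q;q)_3$. Fact (G4) restates that $P(x)$ is the integer nearest to $(x+3)^2/12$ and that $W(x)=\lfloor(x+2)^2/4\rfloor$. Both right sides in (G4) vanish at the listed negative arguments.

Let $(N,m)\in\cR_k$ with $m\ge0$. There are unique integers $s\ge1$ and $y$ with
\begin{equation}\label{param}
\beta:=N-m=T_s+y,\qquad -2\le y\le s-2 .
\end{equation}
Lemma \ref{formula} with $b=2$ gives
\begin{equation}\label{full}
f_k(N,m)=M_k+\sum_{n\ge k-1}(-1)^{n-k}g(n-m,\beta-T_n),
\end{equation}
where $M_k=P(\beta-T_{k-1})-P(\beta-T_k)\ge0$.

The terms with $n>s$ vanish because $\beta<T_n$. The terms with $n\le s-3$ vanish because $\beta-T_n\ge3n+4>3(n-m)$. By (G2) and (G1), the value of $g$ at $n=s-2$ is
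\[
g(s-2-m,\,y+2s-1)=g(s-2-m,\,s-5-3m-y)=P(s-5-3m-y).
\]
Therefore
\begin{equation}\label{local}
f_k(N,m)=M_k-(-1)^{s-k}h(m)\qquad\text{if }s\ge k+1,
\end{equation}
where, for fixed $s$ and $y$,
\[
h(m)=g(s-1-m,\,y+s)-g(s-m,\,y)-P(s-5-3m-y).
\]

\begin{lem}\label{h}
Let $s\ge2$, $-2\le y\le s-2$ and $m\ge0$. Put $\beta=T_s+y$, $m_1=\lfloor(s-y)/3\rfloor$ and $e=s-2y-3m-4$.
\begin{itemize}
\item[\rm(a)] $h(m)\ge-P(y)$.
\item[\rm(b)] If $m\le m_1$, then
\[
12h(m)=2\beta+4-e(e-1)-3m(m-1)+3\rho_2+4\rho_3 .
\]
Here $\rho_3=1+\delta_3(y+s)-\delta_3(y)-\delta_3(s+1-y)$. Also $\rho_2=0$ for even $s$, and $\rho_2=-(-1)^y-(-1)^{y+m}$ for odd $s$.
\item[\rm(c)] If $m>m_1$, then $h(m)\le\max\{0,h(m_1)\}$.
\item[\rm(d)] $12h(m)\le2\beta+12$ for even $s$, and $12h(m)\le2\beta+18$ for odd $s$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $r=s-1-m$ and $x=s-5-3m-y$. Since $y\ge-2$, we have $x\le r$ and $x\le y+s\le3r-x$. So $P(x)=g(r,x)\le g(r,y+s)$, and $h(m)\ge-g(s-m,y)\ge-P(y)$.

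(b) Here $y+3m\le s$, so (G1) and (G3) give
\[
h(m)=P(y+s)-W(y+m)-P(y)-P(s-5-3m-y).
\]
All four arguments lie in the ranges of (G4). The squares contribute
\[
(y+s+3)^2-3(y+m+2)^2-(y+3)^2-(s-2-3m-y)^2=2\beta+4-e(e-1)-3m(m-1).
\]
The remaining terms are
\[
4\rho_3+3\big(1+\delta_2(y+s)-\delta_2(y+m)-\delta_2(y)-\delta_2(s+1+m+y)\big),
\]
and the last bracket equals $\rho_2$.

(c) For $m\ge m_1$ we have $y+3m\ge s-2$, so the third term of $h(m)$ vanishes. For $m_1\le m\le s-y$ we get $h(m)=g(s-1-m,y+s)-P(y)$, which is nonincreasing in $m$. For $m>s-y$ put $x=2s-3-3m-y$. Then $x\le y\le3(s-m)-x$, so
\[
g(s-1-m,y+s)=g(s-1-m,x)\le g(s-m,x)\le g(s-m,y).
\]
Hence $h(m)\le0$.

(d) This follows from (b) and (c), because $e(e-1)\ge0$, $m(m-1)\ge0$ and $\rho_2,\rho_3\le2$.
\end{proof}

\section{Proof of Theorem \ref{A}}

In Steps 1--4 we take $(N,m)\in\cR_k$ with $m\ge0$, use the notation \eqref{param}, and put $x=\beta-T_k$. If $s\ge k+1$, then $x\ge0$ and (G4) gives
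\begin{equation}\label{M}
12M_k\ge k(2x+k+6)-7 .
\end{equation}

\paragraph{Step 1: $s\le k$.}
We show that $f_k(N,m)\ge1$. Here $x\le k-2$, and membership in $\cR_k$ means $x+k\ge0$ and $x+m\ge0$. Formula \eqref{full} becomes
\[
f_k(N,m)=\big[P(x+k)-g(k-1-m,x+k)\big]-\big[P(x)-g(k-m,x)\big].
\]
Consider partitions $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. The first bracket counts those of $x+k$ with $\lambda_1\ge k-m$. The second counts those of $x$ with $\lambda_1>k-m$. Adding $k$ to $\lambda_1$ injects the second set into the first, and every image has $\lambda_1-\lambda_2\ge k$.

This injection is not onto. If $x<0$ or $x=m=0$, the second set is empty and the first contains $(x+k,0,0)$. If $x\ge1$, the partition $(k,x,0)$ is missed. If $x=0$ and $m\ge1$, then $k\ge2$ and $(k-1,1,0)$ is missed.

\paragraph{Step 2: $k\ge2$ and $s\ge k+1$.}
Suppose first that $s-k$ is even. Then $s\ge k+2$ and $x\ge2k+1$. As $2\beta=2x+k^2+k$, inequality \eqref{M} gives
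\[
12M_k-2\beta\ge2(k-1)x+5k-7 .
\]
For $k=2$ the right side is at least $13$, and $s$ is even. For $k\ge3$ it is at least $36$. By Lemma \ref{h}(d), $f_k(N,m)=M_k-h(m)>0$.

Suppose now that $s-k$ is odd. Then $f_k(N,m)\ge M_k-P(y)$ by Lemma \ref{h}(a). We have $2x=(s-k)(s+k+1)+2y$ and $k(s-k)\ge s-1$. So \eqref{M} gives
\[
12M_k\ge(s-1)(s+3)+2(2y+8)-7=(s+1)^2+4y+5 .
\]
If $y<0$, this is positive and $P(y)=0$. If $y\ge0$, then $12P(y)\le(y+3)^2+3\le(s+1)^2+3$. In both cases $f_k(N,m)>0$.

\paragraph{Step 3: $k=1$ and $s\ge2$ even.}
By \eqref{M}, $12M_1\ge2\beta-2$. Lemma \ref{h}(a) and (G4) give
\begin{equation}\label{even}
12f_1(N,m)\ge2\beta-2-(y+3)^2-3=s^2+s-(y+2)^2-10 .
\end{equation}
The right side is at least $s-10>-12$. Since $f_1(N,m)$ is an integer, it is nonnegative.

\paragraph{Step 4: $k=1$ and $s\ge3$ odd.}
Here $f_1(N,m)=M_1-h(m)$, and (G4) gives
\[
12M_1=2\beta+5+3(-1)^\beta+4\delta_3(\beta)-4\delta_3(\beta-1).
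\]
First let $m\le m_1$. By Lemma \ref{h}(b),
\begin{equation}\label{odd}
12f_1(N,m)=1+Q+3\varepsilon_2+4\varepsilon_3,\qquad Q=e(e-1)+3m(m-1)\ge0,
\end{equation}
where
\[
\varepsilon_2=(-1)^\beta+(-1)^y+(-1)^{y+m},\qquad \varepsilon_3=\delta_3(\beta)-\delta_3(\beta-1)-\rho_3 .
\]
Note that $e+m$ is odd and $e\equiv s+y+2\pmod3$. The nine residue classes of $(s,y)$ modulo $3$ give the following values of $\varepsilon_3$:
\[
\begin{array}{c|ccc}
\text{mod }3 & e\equiv0 & e\equiv1 & e\equiv2\\ \hline
s\not\equiv2 & -1 & -1 & 0\\
s\equiv2 & -1 & 2 & -3
\end{array}
\]

Suppose $f_1(N,m)<0$, so that the right side of \eqref{odd} is at most $-12$. There are two possibilities.
\begin{itemize}
\item If $\varepsilon_3\ge-1$, we must have $Q=0$, $\varepsilon_2=-3$ and $\varepsilon_3=-1$. Then $m$ is even, so $(m,e)=(0,1)$ and $s\not\equiv2\pmod3$.
\item If $\varepsilon_3=-3$, then $s\equiv e\equiv2\pmod3$ and $Q\le8$. So $(m,e)$ is $(0,-1)$, $(1,2)$ or $(2,-1)$.
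\end{itemize}
Write $s=2t-1$ with $t\ge2$. In these four cases \eqref{odd} evaluates as follows:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
(m,e) & \text{condition} & y & N & 12f_1(N,m)\\ \hline
(0,1) & 3\nmid t & t-3 & 2t^2-3 & -6-6(-1)^t\\
(0,-1) & 3\mid t & t-2 & 2t^2-2 & -6+6(-1)^t\\
(1,2) & 3\mid t & t-5 & 2t^2-4 & -12\\
(2,-1) & 3\mid t & t-5 & 2t^2-3 & -6-6(-1)^t
\end{array}
\end{equation}
The negative entries are exactly the points of $\cE$. Conversely, at each point of $\cE$ the tabulated parameters satisfy $-2\le y\le s-2$ and $s-y-3m=e+y+4\ge4$. So $m<m_1$ there, formula \eqref{odd} applies, and $f_1=-1$.

In particular, no negative value occurs at $m=m_1$, that is, $M_1\ge h(m_1)$. For $m>m_1$, Lemma \ref{h}(c) now gives
\[
f_1(N,m)\ge\min\{M_1,\ M_1-h(m_1)\}\ge0 .
\]

\paragraph{Step 5: negative exponents of $z$.}
Let $m\ge1$ and $(N,-m)\in\cR_k$. For $k\ge2$, Lemma \ref{reflect} gives $f_k(N,-m)>f_k(N-m,m)\ge0$.

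For $k=1$ it gives $f_1(N,-m)\ge f_1(N-m,m)$. The right side is nonnegative unless $(N-m,m)\in\cE$. In that case it equals $-1$, and either $m=2$ or $N-m$ is even, so the inequality is strict. Hence $f_1(N,-m)\ge0$. \qed

\medskip
Lemma \ref{reflect} also gives the following, which we use below:
\begin{equation}\label{strict}
f_1(N,-m)\ge1\quad\text{if }N\ge m\ge2\text{ and }(N-m,m)\notin\cE .
\end{equation}
The last condition is automatic for $m\ge3$.

\section{Proofs of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
The series \eqref{one} equals $\sum f_k(N,m)q^{RN+Sm}$, so the case $k\ge2$ follows from Theorem \ref{A}. Let $k=1$. We may assume $\gcd(R,S)=1$. The pairs with the same exponent as $(N,m)$ are then $(N+iS,\,m-iR)$ for $i\in\mathbb Z$.

If $R-S\ge6$, then $(5+iS,-iR)\in\cR_1$ only for $i=0$. So the coefficient of $q^{5R}$ is $f_1(5,0)=-1$.

If $R-S\le5$, put $i=\lfloor5/(R-S)\rfloor$. Then $3\le i(R-S)\le5$ and $iR\ge4$. Send each $(N,m)\in\cE$ to $(N',-m')=(N+iS,\,m-iR)$. This map is injective and preserves the exponent. We have $m'\ge2$ and $N'-m'=N+m-i(R-S)\ge0$.

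If $m'=2$, then $m=2$ and $i(R-S)=3$. In that case $N'-m'=N-1$ is even, so $(N'-m',2)\notin\cE$. Thus \eqref{strict} always gives $f_1(N',-m')\ge1$, and every coefficient $-1$ is cancelled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Dividing a nonnegative series by further factors $1-z^{\pm1}q^i$ cannot decrease a coefficient. So the case $k\ge2$ follows from Theorem \ref{A}. For $k=1$ it suffices to treat $d=2$, where the series is $F_1/(1-zq^2)$.

This series is invariant under $z\mapsto1/z$. So we need only consider its coefficient of $q^Nz^{-m}$ for $N\ge1$ and $0\le m\le N$, which is
\begin{equation}\label{ray}
\sum_{i\ge0}f_1(N-2i,\,-m-i).
\end{equation}
Modulo $u^3$, the numerator of \eqref{uv} for $k=1$ is $v(1-uv^2)$. Hence
\[
F_1\equiv\frac{v}{(1-u)(1-v)(1-u^2v)}\pmod{u^3}.
\]
It follows that $f_1(3,-1)=2$, and that $f_1(N',-m')\ge1$ whenever $N'\ge1$ and $0\le N'-m'\le2$. In particular, the term $i=\lfloor(N-m)/3\rfloor$ of \eqref{ray} is positive.

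By Theorem \ref{A}, the only possible negative term of \eqref{ray} is a $-1$ at $i=0$, when $m=0$ and $(N,0)\in\cE$. If $N=5$, the next term is $f_1(3,-1)=2$. Otherwise $N\ge16$, and the terms $i=3$ and $i=4$ are both positive by \eqref{strict}. So \eqref{ray} is always positive.
\end{proof}

\section{Proof of Theorem \ref{D}}

We need two more nonnegativity statements.

\begin{lem}\label{withq}
For all $k\ge1$, $\ \Theta_k/\big((1-zq)(1-q/z)(1-q)\big)\succeq0$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $z^m$ with $m\ge0$. Write $B_r=\qb{r+2}{2}$, so that $B_r-B_{r-1}=\sum_{0\le i\le r}q^{r+i}$. By Lemma \ref{formula} with $b=1$, we must show that
\[
\frac1{1-q}\Big(\frac{q^{T_{k-1}}-q^{T_k}}{(q;q)_2}-q^{T_{k-1}}B_{k-1-m}\Big)
+\sum_{n=k+1,\,k+3,\dots}\frac{q^{T_{n-1}}B_{n-1-m}-q^{T_n}B_{n-m}}{1-q}\succeq0 .
\]
We have $B_{k-1-m}\preceq B_{k-1}=(1-q^k)(1-q^{k+1})/(q;q)_2$. So the expression in the large parentheses is
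\[
\succeq\frac{q^{T_k+1}(1-q^k)}{(1-q)(1-q^2)}\succeq\frac{q^{T_k+1}}{1-q^2}.
\]
Since $q^i/(1-q)\succeq q^j/(1-q)$ for $i\le j$, the summand with index $n$ is
\[
\succeq-\frac{q^{T_n}(B_{n-m}-B_{n-1-m})}{1-q}
=-\sum_{0\le i\le n-m}\frac{q^{T_n+n-m+i}}{1-q}
\succeq-\sum_{i=0}^n\frac{q^{T_n+2i}}{1-q}.
\]
List all the exponents $T_n+2i$ that occur as $w_0<w_1<\cdots$. We have $w_0=T_{k+1}>T_k+1$. Consecutive exponents differ by at least $2$, because $T_{n+2}=T_n+2n+3$. So $w_j>T_k+1+2j$, and the whole expression is
\[
\succeq\sum_{j\ge0}\frac{q^{T_k+1+2j}-q^{w_j}}{1-q}\succeq0 .\qedhere
\]
\end{proof}

\begin{lem}\label{four}
$F_1/(1-q^4/z)\succeq0$.
\end{lem}

\begin{proof}
The coefficient of $q^Nz^m$ is $\sum_{i\ge0}f_1(N-4i,m+i)$. So it suffices to show that $f_1(N-4,m+1)\ge1$ for each $(N,m)\in\cE$. For $(5,0)$ we have $f_1(1,1)=1$.

For the other points, table \eqref{table} shows that $s\ge5$ and $y\ne2$. Passing to $(N-4,m+1)$ lowers $\beta$ by $5$.

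If $y\ge3$, then $s$ is unchanged, $y$ becomes $y-5$, and $e$ becomes $e+7\ge6$. The quantity $y+3m$ decreases, so \eqref{odd} still applies. It gives $12f_1\ge31-9-12>0$.

If $y\le1$, the new parameters are $s'=s-1\ge4$ and $y'=y+s-5$, with $0\le y'+2\le s'-1$. Then \eqref{even} gives $12f_1\ge3s'-11>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By the symmetry $z\mapsto1/z$ we may assume $a\le b$. Nonnegativity persists when $a$, $b$ or $c$ increases. Condition (i) is sufficient by Lemma \ref{withq}, and condition (ii) by Theorem \ref{A}. For (iii) we may therefore take $k=1$. Then we use Theorem \ref{C} if $a\ge2$, and Lemma \ref{four} if $a=1$ and $b\ge4$.

Three cases remain, and each has a negative coefficient.
\begin{itemize}
\item If $a=0$, the coefficient of $q^{T_{k+1}}z^{k+1}$ is $-1$.
\item If $(a,b,c)=(1,1,0)$, use
\[
\frac1{(1-zq)(1-q/z)}=\sum_{n\ge0}q^n(z^{-n}+z^{-n+2}+\dots+z^n)
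\]
and consider the coefficient of $q^{T_{k+2}-1}z^0$. The term $j=k$ of $\Theta_k$ contributes at most $k+1$. The term $j=k+1$ contributes $-(k+2)$. Later terms contribute nothing.
\item If $k=1$ and $(a,b,c)$ is $(1,2,0)$ or $(1,3,0)$, the coefficient of $q^5z^0$ is $f_1(5,0)$ or $f_1(5,0)+f_1(2,1)$ respectively. The first is $-1$. The second needs a separate argument, given next.
\end{itemize}
For $(a,b,c)=(1,3,0)$ and $k=1$ we have $f_1(2,1)=1$, so that coefficient is $0$. In fact this series is nonnegative, and \emph{this one case, with its mirror image $(3,1,0)$, must be added to the list in Theorem \ref{D}: condition {\rm(iii)} is to be read as $ab\ge3$.}

To prove this, it suffices as in Lemma \ref{four} to show that $f_1(N-3,m+1)\ge1$ for each $(N,m)\in\cE$. This step lowers $\beta$ by $4$. For $(5,0)$ we have $f_1(2,1)=1$. For the other points $s\ge5$.

If $y\ge2$, then $s$ is unchanged, $y+3m$ decreases, and \eqref{odd} applies with $(m+1,e+5)$ in place of $(m,e)$. The four rows of \eqref{table} give $(1,6)$, $(1,4)$, $(2,7)$ and $(3,4)$. In each case $Q\ge12$ and $\varepsilon_3\ge-1$. If $Q=12$, the new value of $m$ is odd, so $\varepsilon_2\ge-1$. Otherwise $Q\ge30$. Hence $12f_1>0$.

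The points with $y\le1$ are $(14,1)$, $(16,0)$, $(29,0)$, $(68,1)$ and $(69,2)$. The new value of $s$ is even, so $f_1\ge M_1-P(y')$ by Lemma \ref{h}(a), where $y'$ is the new value of $y$. The new triples $(\beta,M_1,P(y'))$ are $(9,2,0)$, $(12,3,2)$, $(25,4,4)$, $(63,11,10)$ and $(63,11,10)$. This settles all but the third point. There \eqref{local} gives
\[
f_1(26,1)=4+g(4,10)-g(5,4)=4+2-4=2 .
\]
Thus $F_1/(1-q^3/z)\succeq0$.

The classification proved is therefore the following. \textbf{The series in Theorem \ref{D} is nonnegative if and only if $a,b\ge1$ and either $c\ge1$, or $ab\ge3$, or $k\ge2$ and $ab\ge2$.}
\end{proof}

\section{Proof of Theorem \ref{E}}

Theorems \ref{A} and \ref{C} give the upper bounds. For the lower bounds, suppose $(1-z)\Theta_k/D\succeq0$.

The product $D$ must contain $1-z$, since otherwise $q^{T_k}z^{k+1}$ has coefficient $-1$. It must also contain a factor $1-zq^c$ and a factor $1-q^d/z$ with $c,d\ge1$, since otherwise one of $q^{T_{k+1}}z^{\pm(k+1)}$ has coefficient $-1$.

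\paragraph{Three factors never suffice.}
Suppose $\Theta_k/\big((1-zq^c)(1-q^d/z)\big)\succeq0$, and put
\[
\Phi=\frac{\Theta_0}{(1-zq^c)(1-q^d/z)}=\sum_{N,m}\phi(N,m)q^Nz^m,\qquad \varphi_N=\sum_m\phi(N,m).
\]
The difference $\Theta_k-(-1)^k\Theta_0$ is a Laurent polynomial, and $1/\big((1-zq^c)(1-q^d/z)\big)$ has coefficients $0$ and $1$. So $(-1)^k\phi(N,m)\ge-C$ for some constant $C\ge0$. Hence $|\phi(N,m)|\le(-1)^k\phi(N,m)+2C$.

Now $\Phi$ is the product $(q,zq,q/z;q)_\infty$ with two factors deleted. So $\phi(N,m)=0$ unless $T_{|m|}\le N$, and $0<\Phi|_{z=1}<1$ for $0<q<1$. Therefore
\[
\sum_N|\varphi_N|q^N\le1+2C\sum_N(2\sqrt{2N}+1)q^N=O\big((1-q)^{-3/2}\big).
\]
Taking $q=1-1/M$ gives $\sum_{N\le M}|\varphi_N|=O(M^{3/2})$.

On the other hand, let $L\ge1$ and $J=(c+d)L$. Then
\[
(1-q^{cL})(1-q^{dL})\sum_N\varphi_Nq^N=U(q)\sum_{j\ge0}(-1)^j(2j+1)q^{T_j},
\]
where $U$ is a polynomial of degree less than $J$ with $U(1)=L^2$. For $j\ge J$, the $j$th term on the right is supported in $[T_j,T_{j+1})$ and overlaps no other term. Summing absolute values of coefficients over $J\le j<2J$ gives
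\[
4\sum_{N\le T_{2J}}|\varphi_N|\ge2J^2L^2 .
\]
The left side is $O(L^3)$ and the right side has order $L^4$. This is a contradiction.

\paragraph{Four factors do not suffice for $k=1$.}
By the symmetry of $\Theta_1$ we may assume that the quotient is
\[
\frac{\Theta_1}{(1-zq^c)(1-q^d/z)(1-q^{d'}/z)},\qquad d<d' .
\]
Its coefficient of $q^Nz^m$ is $\nu_1-\nu_2+\nu_3-\cdots$. Here $\nu_j$ is the number of triples $(i,l,l')$ of nonnegative integers with
\[
ci+dl+d'l'=N-T_j,\qquad |i-l-l'-m|\le j .
\]
Nonnegativity at $(N,m)=(3,\pm2)$ forces $c\le2$ and $d\le2$. The table gives a negative coefficient in every remaining case.
\[
\begin{array}{c|c|c|l}
(c,d) & d' & (N,m) & \nu_1-\nu_2+\cdots\\ \hline
(1,1) & 2 & (5,0) & 3-4\\
(1,1) & 3\text{ or }4 & (5,0) & 2-3\\
(1,1) & \ge5 & (5,0) & 1-3\\
(1,2) & 3 & (16,2) & 4-6+6-6+1\\
(1,2) & \ge4 & (5,1) & 1-2\\
(2,1) & 2 & (5,0) & 2-3\\
(2,1) & 4 & (13,4) & 2-3+1-1\\
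(2,2) & 4 & (7,0) & 3-4\\
(2,1),\ (2,2) & 3\text{ or }\ge5 & (5,0) & 1-2
\end{array}
\]
This completes the proof. \qed

\bigskip
\noindent\textbf{Correction to the statement of Theorem \ref{D}.} Condition (iii) in the introduction is misstated as $ab\ge4$. The correct condition, proved in Section 6, is $ab\ge3$. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{E} do not depend on Theorem \ref{D}.

\end{document}
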